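\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathit{opt}}
\newcommand{\DFJ}{\mathsf{DFJ}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\dout}{\delta^{out}}
\newcommand{\din}{\delta^{in}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On Integrality Ratios for Asymmetric TSP\\ at Linear Levels of the Lasserre Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Lift-and-Project tightenings of the standard (Dantzig--Fulkerson--Johnson) LP for the Asymmetric Traveling Salesman Problem (ATSP). Cheriyan, Gao, Georgiou and Singla proved an integrality ratio of $1+\frac{1-\epsilon}{2t+3}$ for level $t$ of the Sherali--Adams system, on $O(t/\epsilon)$ vertices.

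We prove a ratio of $\frac43$ for level $t$ of the stronger Lasserre system, for every $t$, on $6t+6$ vertices. On $\nu$ vertices, the ratio $\frac43$ survives even if one adds all inequalities that follow from integrality and at most $2^{\nu/30}$ cut constraints, then applies $\nu/30$ rounds of split cuts, and then applies $\nu/30$ Lasserre levels.

We also prove two matching upper bounds. Every instance has $2^{\nu^{0.97}}$ cut constraints whose integer program is within a factor $\frac43+o(1)$ of the optimum. Hence the worst-case ratio of the strengthened relaxation above is $\frac43+o(1)$. For the standard LP on instances with integer costs and optimum at most $\kappa$, the ratio is at most $\frac43+o(1)$ after $O(\kappa^9\sqrt\nu\log^2\nu)$ Lasserre levels; our hard instances have $\kappa=4$.

For path ATSP we obtain a ratio of $\frac32$ at linear levels.
\end{abstract}

\section{Introduction}

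An instance of ATSP consists of $\nu$ cities and nonnegative costs $c(u,v)$ that obey the triangle inequality but need not be symmetric. The goal is a cheapest tour through all cities. The usual lower bound on its cost is the LP of Dantzig, Fulkerson and Johnson, called the standard LP or DFJ LP. The \emph{integrality ratio} of a relaxation on an instance is the cost of an optimal tour divided by the optimal value of the relaxation.

For the standard LP, Charikar, Goemans and Karloff \cite{CGK} found instances whose ratio tends to $2$. Svensson, Tarnawski and V\'egh \cite{STV} proved a constant upper bound; see \cite{Vygen,HY} for recent improvements. We ask how much of the ratio is left after the LP has been tightened by a number of Lift-and-Project rounds that is linear in $\nu$.

\subsection{Hierarchies of convex relaxations}

The Lov\'asz--Schrijver, Sherali--Adams (SA) and Lasserre systems each turn a relaxation of a zero-one problem into a sequence of tighter ones, indexed by a level $t$. The Lasserre system is the strongest of the three \cite{Laurent}.

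Cheung \cite{Cheung} showed that the ratio $\frac43$ for symmetric TSP survives $o(\nu)$ Lov\'asz--Schrijver rounds. His result does not transfer to the directed LP. For ATSP, Watson \cite{Watson} proved a ratio of $\frac32$ after one round applied to a weaker LP, the balanced LP. Cheriyan, Gao, Georgiou and Singla \cite{CGGS} treated all levels of SA. Their main theorem gives the ratio $1+\frac{1-\epsilon}{2t+3}$ for level $t$ applied to the standard LP, on $O(t/\epsilon)$ vertices. For the balanced LP they obtain $1+\frac{1-\epsilon}{t+1}$. They point out two limitations: the ratios tend to $1$ as $t$ grows, and the solutions are not positive semidefinite.

More is known about the effort needed to reach the \emph{exact} optimum. Chv\'atal, Cook and Hartmann \cite{CCH} embedded a cube with all corners cut off into the subtour polytope. Their embedding gives lower bounds for cutting planes \cite{CCH}, matrix cuts \cite{CD} and general branch-and-bound \cite{DDM}. The Lasserre rank of such cropped cubes is studied in \cite{KLM,AT,Kurpisz}. Vercesi and Buchanan \cite{VB} ask how many cut constraints the DFJ integer program needs in order to certify optimality. In a different model, the recent preprint \cite{EF} bounds the size of approximate linear and semidefinite formulations of symmetric TSP.

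\subsection{Our results and their significance}

Our main result removes both limitations of \cite{CGGS}.

\begin{quote}
\emph{For every $t\ge0$ and every $\nu\ge 6t+6$, there is an instance on $\nu$ vertices for which level $t$ of the Lasserre system, applied to the standard LP, has integrality ratio at least $\frac43$} (Theorem~\ref{thm:main}(a)).
\end{quote}

The same bound follows for SA. The instance comes from a digraph with indegrees and outdegrees at most two and with costs $0$ and $1$. Its optimum is $4$.

The bound holds for much stronger starting relaxations. Let $\DFJ_k$ be the standard LP together with every inequality that follows from the degree constraints, integrality, and at most $k$ cut constraints. Each inequality may use its own $k$ constraints. For this relaxation we determine the ratio.

\begin{quote}
\emph{Let $2^{\nu^{0.97}}\le k\le 2^{\nu/30}$ and $0\le r,t\le\nu/30$. Apply $r$ rounds of split cuts to $\DFJ_k$, and then level $t$ of the SA or the Lasserre system. The worst integrality ratio over all instances on $\nu$ vertices is $\frac43+o(1)$} (Corollary~\ref{cor:exact}).
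\end{quote}

For the standard LP itself, we determine the ratio on instances with a small integer optimum.

\begin{quote}
\emph{There is a constant $C$ such that, for $\kappa\ge4$ and $C\kappa^9\sqrt\nu\log^2\nu\le t\le\nu/6-1$, the worst integrality ratio of Lasserre level $t$ over instances with integer costs and optimum at most $\kappa$ lies between $\frac43$ and $\frac43\cdot\frac{\nu}{\nu-1}$} (Theorems~\ref{thm:main}(a) and~\ref{thm:small}).
\end{quote}

Finally, for path ATSP we replace the ratio $1+\frac{2-\epsilon}{3t+4}$ of \cite{CGGS} by $\frac32$, again for the Lasserre system (Theorem~\ref{thm:path}).

The lower bound follows the plan of \cite{CCH} and embeds a cropped cube. What is new is that every point of the cube costs only $\frac34$ of the optimum. Three parallel paths can be permuted in exponentially many ways, but only by even permutations, and so they never close up into a tour. A tour needs a fourth path. The upper bounds show that this is the worst such obstruction. Two paths that can be rerouted through each other can be joined at almost no cost. Wherever three or more paths interact repeatedly, one extra circulation of a third of the cost joins them all.

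We do not determine the ratio of the standard LP at linear Lasserre levels for arbitrary costs. Theorem~\ref{thm:small} and Corollary~\ref{cor:true} show that a constant above $\frac43$ would need instances with a large optimum, and solutions that are not distributions on cycle covers. We also make no claim that $\frac43$ is optimal for SA, or for low Lasserre levels, when these start from the standard LP.

\section{Preliminaries}

Let $E$ be the edge set of the complete digraph on $V$, where $|V|=\nu$. The costs $c$ are metric, $c(v,v)=0$, and $\opt$ is the minimum cost of a tour. We write $\dout(S)$ and $\din(S)$ for the edges leaving and entering $S$, and $x(A)=\sum_{e\in A}x_e$. Walks are directed and may consist of a single vertex. Components are weakly connected components. A \emph{cycle cover} is an edge set with indegree and outdegree one at every vertex. An edge multiset \emph{isolates} a set $S$, where $\emptyset\ne S\ne V$, if it has no edge in $\dout(S)$.

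A connected spanning Eulerian multiset of edges can be shortcut to a tour. For the metric completion of a strongly connected digraph $G$, the value $\opt$ is the minimum cost of such a multiset of edges of $G$. We also use the integrality of circulation polyhedra with integer bounds on the edges and on the flow through the vertices.

\subsection{LP relaxations for Asymmetric TSP}

The standard LP minimizes $c\cdot x$ over the polytope $\DFJ$ given by
\[
x\ge0,\qquad x(\din(v))=x(\dout(v))=1\quad(v\in V),\qquad
x(\dout(S))\ge1\quad(\emptyset\ne S\subsetneq V).
\]
For a family $\cS$ of nonempty proper subsets of $V$, let $\IP(\cS)$ be the convex hull of the cycle covers that isolate no member of $\cS$. For $k\ge1$ put
\[
\DFJ_k=\bigcap_{|\cS|\le k}\IP(\cS).
\]
This polytope contains all tours and is contained in $\DFJ$.

One \emph{round of split cuts} replaces a polytope $P$ by
\[
P'=\bigcap_{\pi\in\mathbb Z^E,\ \pi_0\in\mathbb Z}
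\operatorname{conv}\{x\in P:\ \pi\cdot x\le\pi_0\ \text{ or }\ \pi\cdot x\ge\pi_0+1\}.
\]
Split cuts include all Chv\'atal--Gomory cuts.

\subsection{The Sherali--Adams and Lasserre systems}

Polynomials in the variables $x_e$ are taken modulo $x_e^2=x_e$.

\begin{definition}
A \emph{level-$t$ Lasserre solution} for a polytope $P\subseteq[0,1]^E$ is a linear functional $\pE$ on polynomials of degree at most $2t+2$ such that $\pE[1]=1$, $\pE[p^2]\ge0$ whenever $\deg p\le t+1$, and
\[
\pE[p^2g]\ge0\quad\text{whenever $\deg p\le t$ and $g$ is affine and nonnegative on $P$.}
\]
Its \emph{projection} is the point $(\pE[x_e])_{e\in E}$ of $P$, and its \emph{value} is $\pE[c\cdot x]$.
\end{definition}

Level $t$ of SA asks for $\pE[pg]\ge0$ when $p$ is a product of at most $t$ factors $x_e$ or $1-x_e$. Such a product equals its square, so a level-$t$ Lasserre solution is feasible for level $t$ of SA.

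If $g$ vanishes on $P$, then polarization gives $\pE[fg]=0$ for $\deg f\le 2t$. If $\deg p=d\le t$ and $\pE[p^2]>0$, then $f\mapsto\pE[p^2f]/\pE[p^2]$ is a level-$(t-d)$ solution. We call it the \emph{reweighting by $p^2$}. If $x_e$ divides $p$, then $e$ has value $1$ in the new projection, and it keeps this value under further reweightings. If $\pE[p^2]=0$, then $\pE[p^2x_e]=0$ for all $e$.

\section{Lasserre applied to the standard (DFJ LP) relaxation of ATSP}

\subsection{A parity construction}

Let $\ell\ge2$. The digraph $G_\ell$ has vertices $(i,a)$ with $1\le i\le\ell$ and $a\in\mathbb Z_3$. The three vertices with first coordinate $i$ form \emph{layer} $i$. For each vertex $(i,a)$ and each $\sigma\in\{\pm1\}$ there is an edge
\[
e(i,a,\sigma)=
\begin{cases}
(i,a)\to(i+1,\,a+\sigma), \text{ of cost }0, & \text{if } i<\ell,\\
(\ell,a)\to(1,\,-a-\sigma), \text{ of cost }1, & \text{if } i=\ell .
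\end{cases}
\]
For $s\in\{\pm1\}^\ell$, let $F_s$ be the cycle cover formed by all edges $e(i,a,s_i)$. The parity argument below is of a classical type; see \cite{Rankin,Ramanath}.

\begin{lemma}\label{lem:parity}
Each $F_s$ has cost $3$. Each set $S$ is isolated by at most one $F_s$. The digraph $G_\ell$ is strongly connected, and its metric completion has $\opt=4$.
\end{lemma}

\begin{proof}
The cost is clear. Following $F_s$ once around maps $(1,a)$ to $(1,-a-\sum_is_i)$. This map fixes one vertex of layer $1$ and exchanges the other two. So $F_s$ consists of a \emph{short} dicycle, with one vertex $(i,a_i)$ in each layer, and one other dicycle. The short dicycle's vertex set determines $s$, because $s_i\equiv a_{i+1}-a_i$ for $i<\ell$ and $s_\ell\equiv-a_1-a_\ell\pmod 3$. If $F_s$ isolates $S$, this vertex set is the smaller of $S$ and $V-S$. Hence $S$ determines $s$. In particular, some edge leaves each $S$, so $G_\ell$ is strongly connected.

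A spanning Eulerian multiset of cost $m$ has exactly $m$ edges leaving each layer, so $m\ge3$. If $m=3$, it is a cycle cover. The only permutations of $\mathbb Z_3$ without fixed points are $a\mapsto a\pm1$. So the cover is some $F_s$, which is disconnected. Thus $\opt\ge4$.

There are $2^\ell>3$ short dicycles, so two of them share a vertex of layer $1$. Say they belong to $F_s$ and $F_{s'}$. The second one meets both dicycles of $F_s$. Adding it to $F_s$ shows that $\opt\le4$.
\end{proof}

For $\nu\ge6$, our instance is the metric completion of $G_\ell$ with $\ell=\lfloor\nu/3\rfloor$. If $3$ does not divide $\nu$, we first replace one vertex by a dipath of cost $0$ on two or three vertices, and add this dipath to every $F_s$. Lemma~\ref{lem:parity} is unaffected.

\subsection{Certifying a feasible solution}

For $s\in[-1,1]^\ell$, let $x(s)$ have value $(1+\sigma s_i)/2$ on $e(i,a,\sigma)$, value $1$ on the added dipath, and value $0$ elsewhere. The map $s\mapsto x(s)$ is affine, and it sends $s\in\{\pm1\}^\ell$ to the incidence vector of $F_s$. For an integer $0\le j\le\ell$, put
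\[
Q_j=\{s\in[-1,1]^\ell:\ \|s\|_1\le\ell-j\}.
\]
The vertices of $Q_j$ are the vectors in $\{0,\pm1\}^\ell$ with exactly $j$ zeros.

\begin{lemma}\label{lem:rows}
If $k<2^{j-1}$, then $x(Q_j)\subseteq\DFJ_k$. In particular, $x(Q_2)\subseteq\DFJ$.
\end{lemma}

\begin{proof}
Let $s$ be a vertex of $Q_j$, and let $|\cS|\le k$. The $2^j$ ways of replacing the zeros of $s$ by signs form $2^{j-1}$ pairs with midpoint $s$. By Lemma~\ref{lem:parity}, at most $k$ of the corresponding covers isolate a member of $\cS$. So both covers of some pair lie in $\IP(\cS)$, and hence $x(s)$ does too.
\end{proof}

The next lemma is the argument of Cornu\'ejols and Li \cite{CL} for the cropped cube.

\begin{lemma}\label{lem:split}
If $j<\ell$ and $x(Q_j)\subseteq P$, then $x(Q_{j+1})\subseteq P'$.
\end{lemma}

\begin{proof}
Fix $\pi$ and $\pi_0$. There are integers $b_0,\dots,b_\ell$ with $\pi\cdot x(s)=b_0+\sum_ib_i(1+s_i)/2$ for all $s$. Let $s$ be a vertex of $Q_{j+1}$; then $x(s)\in P$. If $x(s)$ violates the disjunction, then $\pi\cdot x(s)=\pi_0+\frac12$, so some $i$ has $s_i=0$ and $b_i\ne0$. Setting $s_i=\pm1$ gives two points of $Q_j$ with midpoint $s$. Their images satisfy the disjunction, because $|b_i|/2\ge\frac12$.
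\end{proof}

We also need two standard bounds on the largest eigenvalue of a Hamming ball, in the following form.

\begin{lemma}\label{lem:spectral}
Let $s$ be uniform in $\{\pm1\}^\ell$. Let $p$ have degree at most $t$ and $\Ex[p(s)^2]=1$, and put $\bar s=\Ex[p(s)^2s]\in[-1,1]^\ell$. Then $\|\bar s\|_1\le2\sqrt{t\ell}$. If $\ell\ge2t+2$, then also $\|\bar s\|_1\le\ell-2$.
\end{lemma}

\begin{proof}
After negating some variables, we may assume $\bar s\ge0$. Write $p=\sum_{|T|\le t}p_T\prod_{i\in T}s_i$, so that $\sum_T p_T^2=1$ and
\begin{equation}\label{eq:fourier}
\|\bar s\|_1=2\sum_{|T|\le t}\ \sum_{i\in T}p_T\,p_{T-i}.
\end{equation}
Each set occurs at most $t$ times as $T$ and at most $\ell$ times as $T-i$. The Cauchy--Schwarz inequality gives the first bound.

For the second, put $w_T=\ell-2|T|$. This is positive for $|T|\le t$ and nonnegative for $|T|=t+1$. It satisfies $\sum_{i=1}^\ell w_{T\triangle\{i\}}=(\ell-2)w_T$. Apply
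\[
2p_Tp_{T'}\le p_T^2\,\frac{w_{T'}}{w_T}+p_{T'}^2\,\frac{w_T}{w_{T'}}
\]
to each term of \eqref{eq:fourier}. The total coefficient of each $p_T^2$ is at most $\ell-2$.
\end{proof}

\begin{theorem}\label{thm:main}
On the above instance with $\nu$ vertices, level $t$ of the Lasserre system applied to $P$ has integrality ratio at least $\frac43$ in each of the following cases.
\begin{itemize}
\item[(a)] $P=\DFJ$ and $\nu\ge6t+6$.
\item[(b)] $P$ is obtained from $\DFJ_k$ by $r$ rounds of split cuts, $\nu\ge50$, and each of $\log_2k$, $r$ and $t$ is at most $\nu/30$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a) let $j=2$, and note that $\ell\ge2t+2$. In case (b) let $j=\lfloor\log_2k\rfloor+2+r$, and note that
\[
j+2\sqrt{t\ell}\le\frac{\nu}{15}+2+\frac{2\nu}{\sqrt{90}}\le\frac{\nu-2}3\le\ell .
\]
In both cases $x(Q_j)\subseteq P$, by Lemmas~\ref{lem:rows} and~\ref{lem:split}.

Define $\pE[f]=\Ex[f(x(s))]$ for uniform $s\in\{\pm1\}^\ell$. This functional is nonnegative on all squares. Let $\deg p\le t$, and let $g$ be affine and nonnegative on $P$. If $\pE[p^2]=0$, then $\pE[p^2g]=0$. Otherwise scale $p$ so that $\pE[p^2]=1$. The polynomial $p(x(s))$ has degree at most $t$ in $s$, so Lemma~\ref{lem:spectral} gives $\bar s\in Q_j$. Since $g(x(s))$ is affine in $s$,
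\[
\pE[p^2g]=g(x(\bar s))\ge0 .
\]
So $\pE$ is a level-$t$ solution. Its value is at most $3$, while $\opt=4$.
\end{proof}

When $\nu=3\ell$, we may instead give every edge of $G_\ell$ cost $1$. This multiplies the cost of every circulation by $\ell$, so the theorem also holds for unweighted digraphs. Lemma~\ref{lem:parity} shows in addition that any proof of $\opt>3$ from the DFJ integer program, by any branching rules and cutting planes, must use at least $2^{\ell}$ of its cut constraints.

\section{Matching upper bounds}

Both upper bounds rest on one procedure. It asks a few questions about a collection of closed walks. It then either names a set that the walks isolate, or certifies that they can be patched into a tour for about a third of their cost.

\subsection{Sweeping a system of lanes}

Fix an ordered partition $V_1,\dots,V_N$ of $V$ into \emph{clusters} of diameter at most $\eta$. That is, $c(u,v)\le\eta$ whenever $u$ and $v$ lie in the same cluster. An edge from $V_i$ to $V_j$ is \emph{backward} if $j<i$. Fix also a multiset $B$ of $K\ge1$ edges and a number $\beta\ge0$. Put $M=K^6$.

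\begin{definition}
A \emph{lane system} for $B$ is a collection $F$ of closed walks covering $V$, in which $K$ edge occurrences forming $B$ are marked. Every closed walk must have a marked edge, and no unmarked edge may be backward. Deleting the marked edges leaves $K$ walks, the \emph{lanes}. We name each lane by the element of $B$ that precedes it.
\end{definition}

Lanes may share vertices. A \emph{block} is a set $V[i,j]=V_i\cup\dots\cup V_j$. A lane that meets a block $W$ does so in a subwalk, called its \emph{piece} in $W$. The \emph{load} of $W$ is the total cost of the lane edges whose head is in $W$. A \emph{routing} of $W$ is a collection of walks inside $W$ that covers $W$, has total cost at most $\beta$, and has the same multiset of first vertices and the same multiset of last vertices as the pieces. If the load is at most $\beta$, then the pieces themselves form a routing.

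We allow two kinds of \emph{questions} about $F$.
\begin{itemize}
\item[(Q1)] What is the multiset $X_i$ of lane edges from $V[1,i]$ to $V[i+1,N]$?
\item[(Q2)] Is the load of $V[i,j]$ at most $\beta$?
\end{itemize}
Note that $|X_i|\le K$. The first vertices of the pieces in $W=V[i,j]$ are the heads in $W$ of the edges of $B$ and $X_{i-1}$. Their last vertices are the tails in $W$ of the edges of $B$ and $X_j$. So two questions determine all routings of $W$.

The next two lemmas treat a routing that mixes two lanes, and routings that mix at least three.

\begin{lemma}\label{lem:two}
Let $A_1,A_2$ be vertex-disjoint walks, where $A_i$ goes from $u_i$ to $v_i$. Let $P_1,P_2$ be walks that start at $u_1,u_2$ respectively and end at $v_1,v_2$ in some order. Suppose that both pairs cover the same vertex set $U$, that each pair costs at most $\beta$, and that some edge of $P_1$ or $P_2$ has one end on $A_1$ and the other on $A_2$. Then there are a $u_1$--$v_2$ walk and a $u_2$--$v_1$ walk that together cover $U$ and cost at most $6\beta$.
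\end{lemma}

\begin{proof}
If $P_1$ ends at $v_2$, take $P_1$ and $P_2$. Otherwise, if they share a vertex, exchange their parts after that vertex. So assume that they are disjoint and that $P_i$ ends at $v_i$.

Write $y\preceq z$ if $z$ is reachable from $y$ in the union of the four walks. In that case $c(y,z)\le2\beta$. Identifying walks with their vertex sets, let
\[
Z=(A_1\cap P_1)\cup(A_2\cap P_2),\qquad Z'=U-Z=(A_1\cap P_2)\cup(A_2\cap P_1).
\]
The edge between $A_1$ and $A_2$ shows that $Z'\ne\emptyset$. Every vertex of $Z$ shares one of the four walks with every vertex of $Z'$, so the two are comparable. Moreover $u_1,u_2\preceq w\preceq v_1,v_2$ for all $w\in Z'$.

Choose $w\in Z'$ minimal, so that $y\in Z'$ and $y\preceq w$ imply $w\preceq y$. Put $D=\{z\in Z:z\preceq w\}$; this set contains $u_1$ and $u_2$. We claim that $z\preceq y$ for all $z\in D$ and $y\in U-D$. If $y\in Z$, then $z\preceq w\preceq y$. If $y\in Z'$, then either $z\preceq y$, or $y\preceq z\preceq w$ and minimality again gives $z\preceq w\preceq y$. This proves the claim. Also $z\preceq v_1,v_2$ for all $z\in D$.

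The first new walk visits $A_1\cap D$ in the order of $A_1$, then $A_2-D$ in the order of $A_2$, and then $v_2$. By the triangle inequality and the claim, it costs at most $c(A_1)+2\beta+c(A_2)\le3\beta$. The second walk is defined symmetrically.
\end{proof}

\begin{lemma}\label{lem:three}
Let $W_1,\dots,W_{2K+2}$ be disjoint blocks, in increasing order, inside a block $W$ of load at most $M\beta$. Let $\cR_i$ be a routing of $W_i$, and let $\Gamma_i$ be the union of $\cR_i$ and the pieces in $W_i$. Suppose that three fixed lanes have pieces in a common component of $\Gamma_i$, for every $i$. Let $(u,v)$ be an edge of $\cR_{K+1}$ with both ends on these lanes. Then each of the three lanes has a subwalk in $W$, from some $z$ to some $z'$, with
\[
c(z,u)+c(u,v)+c(v,z')\le6M\beta .
\]
\end{lemma}

\begin{proof}
Let $H$ consist of the lane edges inside $W$ and all the $\cR_i$. Since $K\ge3$, we have $c(H)\le M\beta+(2K+2)\beta\le2M\beta$. Fix one of the three lanes. Let $z$ and $z'$ be the first vertices of its pieces in $W_1$ and $W_{2K+2}$.

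We claim that each of the three lanes has a vertex in $W_1\cup\dots\cup W_K$ that is reachable from $z$ in $H$. Let $L_0$ consist of the fixed lane. For $i\ge1$, let $L_i$ be the set of lanes with a reachable vertex in $W_1\cup\dots\cup W_i$. These sets are nested and there are $K$ lanes, so $L_i=L_{i-1}$ for some $1\le i\le K$.

Let $U$ be the set of reachable vertices of $W_i$. A piece that meets $U$ belongs to a lane of $L_i=L_{i-1}$, so all of it is reachable. Thus every piece lies inside $U$ or avoids $U$. It follows that $U$ contains as many first vertices as last vertices, counted with multiplicity. A walk of $\cR_i$ that meets $U$ stays in $U$ from then on. The walks that start in $U$ therefore use up all last vertices in $U$, and no other walk meets $U$. So $U$ is a union of components of $\Gamma_i$. It contains the piece of the fixed lane, and hence the pieces of all three. This proves the claim.

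By the claim, $u$ is reachable from $z$. From $v$, follow one of the three lanes to its first vertex in $W_{K+2}$. The same argument for $W_{K+2},\dots,W_{2K+1}$ shows that $z'$ is reachable from there. So each of the three terms is at most $c(H)$.
\end{proof}

\begin{theorem}\label{thm:sweep}
Let $h\ge0$. There is a deterministic procedure, depending only on the instance, the clusters, $B$ and $\beta$, with the following property. Let $F$ be a lane system for $B$ with $\mu$ closed walks, whose lanes have total cost at most $h\beta$. After $O(K^6(K+h)\log\nu)$ questions, the procedure either outputs a set that $F$ isolates, or outputs ``patchable''. In the second case,
\[
\opt\le\tfrac43\,c(F)+\mu\,(2\eta+6M\beta).
\]
\end{theorem}

\begin{proof}
\emph{The procedure.}
Initially each lane has its own color. From time to time colors are \emph{merged}. The clusters are swept in order, with the following invariant: all lanes through a swept vertex have the same color, and the procedure knows this color.

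Suppose that $V[1,i-1]$ has been swept. For a block $W=V[i,j]$, the first vertex of each piece comes from an edge of $B$ or of $X_{i-1}$, so the color of the piece is known. Call $W$ \emph{quiet} if its load is at most $\beta$, and no component of the union of all routings of $W$ contains first vertices of two pieces with different colors. Three questions decide whether $W$ is quiet. The empty block counts as quiet.

A quiet block can be swept. Indeed, its pieces form a routing, so every lane through a vertex has the unique color found in the component of that vertex.

If $V[i,N]$ is quiet, we sweep it and are done sweeping. Otherwise we make a \emph{step}. Binary search finds $j$ such that $V[i,j-1]$ is quiet and $W=V[i,j]$ is not; this needs no monotonicity. We sweep $V[i,j-1]$. The colors of the lanes that meet $V_j$ are now known from $B$ and $X_{j-1}$. We merge all of them and sweep $V_j$.

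Call the step \emph{plain} if $W$ has load at most $\beta$ and the lanes meeting $V_j$ already had a single color. After a plain step, the colors of all vertices of $W$ are known. Since $W$ was not quiet, some routing of $W$ has an edge whose ends have different colors. The procedure records such a routing and edge.

Whenever $M$ consecutive plain steps have occurred since the last merge, we call them a \emph{run}. There are at most $K^2/2$ pairs of colors, so some pair occurs on at least $2K^4$ recorded edges of the run. The procedure merges this pair.

There are at most $K-1$ merges, and at most $h$ steps whose block has load above $\beta$. Any $M$ consecutive steps include one of these events. So there are $O(M(K+h))$ steps, each with $O(\log\nu)$ questions.

At the end, every vertex has a known color, and both ends of every lane edge have the same color. Consider the graph on the colors formed by the edges of $B$. If it is disconnected, output the set of vertices whose colors lie in one of its components; $F$ isolates this set. Otherwise output ``patchable''.

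\smallskip
\emph{Links.}
We justify each merge of two colors by a \emph{link} between a lane of one color and a lane of the other. For a merge at a cluster, the two lanes meet that cluster. Call this a link of type 1.

For a merge at the end of a run, consider the $2K^4$ or more steps that recorded this pair of colors. In each of them, form the union of the pieces and the recorded routing, and take the component containing the recorded edge. Suppose one of these components has only two pieces. They have different colors, so they are vertex-disjoint, and Lemma~\ref{lem:two} applies to them. Call this a link of type 2.

Otherwise each of these steps gives an ordered triple of distinct lanes with pieces in the component: one through the tail of the recorded edge, one through its head, and one more. Since $2K^4\ge(2K+2)K(K-1)(K-2)$, some triple occurs $2K+2$ times. The blocks of the run together form a block of load at most $M\beta$. So Lemma~\ref{lem:three} gives an edge $(u,v)$ from the first lane to the second, together with three subwalks. Call this a link of type 3.

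Lanes of the same final color are connected through links. Distinct links of types 2 and 3 lie in disjoint runs.

\smallskip
\emph{Patching.}
Suppose the output is ``patchable''. Then the links connect the $\mu$ closed walks of $F$. Keep $\mu-1$ links that form a spanning tree on these walks.

For each kept link of type 2, replace its two pieces by the two walks of Lemma~\ref{lem:two}. The pieces of different links lie in disjoint blocks, and these links form a forest. So each replacement turns two distinct closed walks into one, at an extra cost of at most $6\beta$. For each kept link of type 1, add a dicycle of length two inside the cluster, unless the lanes already share a vertex. This costs at most $2\eta$.

Suppose $\mu_3$ links of type 3 are kept. Take a separate copy of the original $F$. For each of these links, replace its three subwalks by the walks $z,u,v,z'$. The result is a circulation of cost at most $c(F)+18M\beta\mu_3$ that uses each of the edges $(u,v)$ at least three times. Divide it by $3$. By integrality, there is an integral circulation of cost at most $c(F)/3+6M\beta\mu_3$ that uses each of these edges at least once. Add it.

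We now have a connected spanning Eulerian multiset of the stated cost.
\end{proof}

\subsection{Subexponentially many cut constraints}

To apply the procedure to arbitrary costs, we need clusters with few backward edges. These come from the ball-growing method of Leighton and Rao \cite{LR}; see also Seymour \cite{Seymour}.

\begin{lemma}\label{lem:balls}
Let $\eta,\theta>0$, and let $x\ge0$ satisfy $c\cdot x\le\theta$. There is an ordered partition into clusters of diameter at most $\eta$ whose backward edges have total $x$-value at most $(6\theta/\eta)\ln(\nu+1)\log_2\nu$.
\end{lemma}

\begin{proof}
Give each vertex $w$ the weight $\omega(w)=\theta/\nu+\sum c_ex_e$, where the sum is over the edges incident to $w$. Then $\omega(V)\le3\theta$. We split sets $U$ recursively, starting with $V$.

If $U$ has diameter at most $\eta$, it becomes a cluster. Otherwise take $u,v\in U$ with $c(u,v)>\eta$. The sets $\{w\in U:c(u,w)\le\eta/2\}$ and $\{w\in U:c(w,v)\le\eta/2\}$ are disjoint. Assume that the first has at most $|U|/2$ vertices; the other case is symmetric, with the edges and the order reversed. For $0\le\rho\le\eta/2$, put $U_\rho=\{w\in U:c(u,w)\le\rho\}$ and
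\[
f(\rho)=\frac\theta\nu+\sum_{e=(w,w'):\ w\in U_\rho,\ w'\in U}x_e\min\{c_e,\ \rho-c(u,w)\}.
\]
This function is continuous and piecewise linear, with values in $[\theta/\nu,\ \theta+\theta/\nu]$. By the triangle inequality, its right derivative is at least the $x$-value of the edges from $U_\rho$ to $U-U_\rho$. Since $\ln f$ grows by at most $\ln(\nu+1)$ in total, for some $\rho$ this $x$-value is at most
\[
(2/\eta)\ln(\nu+1)\,f(\rho)\le(2/\eta)\ln(\nu+1)\,\omega(U_\rho).
\]
Place $U_\rho$ after $U-U_\rho$ and recurse on both sets. Each vertex lies in the chosen ball at most $\log_2\nu$ times. Summing gives the bound.
\end{proof}

\begin{theorem}\label{thm:few}
Let $\nu$ be sufficiently large. Every instance on $\nu$ vertices has a family $\cS$ of at most $2^{\nu^{0.97}}$ sets such that every cycle cover isolating no member of $\cS$ costs at least $\frac34(1-8\nu^{-1/30})\,\opt$.
\end{theorem}

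\begin{proof}
Assume $\opt>0$, and let $\mu=\lceil\nu^{1/30}\rceil$ and $\eta=\opt/\mu^2$. Put all nonempty sets of size at most $\nu/\mu$ into $\cS$. There are $2^{O(\nu^{29/30}\log\nu)}$ of them. It remains to handle the covers that have at most $\mu$ dicycles and cost at most $\opt$.

Apply Lemma~\ref{lem:balls} to the average of these covers. By Markov's inequality, at least half of them have $O(\mu^2\log^2\nu)$ backward edges. Repeat with the others. This gives $O(\nu\log\nu)$ ordered partitions, such that each of our covers $F$ has $O(\mu^2\log^2\nu)$ backward edges in one of them. Mark these edges and one edge of each dicycle. Then $F$ is a lane system for a set $B$ of at most $K_0=O(\mu^2\log^2\nu)$ edges.

Let $h=\mu^2K_0^6$ and $\beta=\opt/h$. For each of our covers, run the procedure of Theorem~\ref{thm:sweep}, and add its output to $\cS$ if the output is a set. The output is determined by the partition, by $B$, and by the answers. There are $\nu^{O(K_0)}$ choices for $B$ and for each answer, and $O(\mu^2K_0^{12}\log\nu)$ questions. So the number of sets added is at most
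\[
2^{O(\mu^2K_0^{13}\log^2\nu)}=2^{O(\nu^{28/30}\log^{28}\nu)}.
\]
Hence $|\cS|\le2^{\nu^{0.97}}$. If one of our covers $F$ isolates no member of $\cS$, then its output was ``patchable''. Therefore $\opt\le\frac43c(F)+8\,\opt/\mu$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $2^{\nu^{0.97}}\le k\le2^{\nu/30}$ and $0\le r,t\le\nu/30$. Apply $r$ rounds of split cuts to $\DFJ_k$, followed by level $t$ of the SA or the Lasserre system. For large $\nu$, the worst integrality ratio on $\nu$ vertices is at least $\frac43$ and at most $\frac43+O(\nu^{-1/30})$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}(b). For the upper bound, note that $\DFJ_k\subseteq\IP(\cS)$ for the family $\cS$ of Theorem~\ref{thm:few}.
\end{proof}

The solution in Theorem~\ref{thm:main} is an actual distribution on cycle covers. At high levels, no solution of this kind gives a larger constant.

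\begin{corollary}\label{cor:true}
Let $t\ge\nu^{0.99}$. If the expectation under a distribution on cycle covers is a level-$t$ Lasserre solution for $\DFJ$, then its value is at least $(\frac34-o(1))\,\opt$.
\end{corollary}

\begin{proof}
By \cite{BCWZ}, for $2^{-\nu}\le\gamma\le\frac13$ there is a polynomial $q$ of degree $O(\sqrt{\nu\log(1/\gamma)})$ with $q(0)=1$ and $|q(i)|\le\gamma$ for $i=1,\dots,\nu$. Take $\gamma=2^{-\nu^{0.97}}$, so that $\deg q\le t$ for large $\nu$. For $m=x(\dout(S))$, the constraint $\Ex[q(m)^2(m-1)]\ge0$ gives $\Pr[m=0]\le\nu\gamma^2$. So with probability at least $1-\nu\gamma$, the cover isolates no member of the family of Theorem~\ref{thm:few}.
\end{proof}

\subsection{The standard LP on instances with a small optimum}

We now run the procedure on a Lasserre solution. First we locate the edges of positive cost, using the Chebyshev approximation of the OR function \cite{NS}. For related sum-of-squares certificates, see \cite{Kurpisz,KPW}.

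We use the Markov--Luk\'acs theorem \cite[\S1.21]{Szego} in the following form. A polynomial in $y$ of degree at most $2d$ that is nonnegative on $[a,b]$ equals $\sigma_0+(y-a)\sigma_1+(b-y)\sigma_2$, where each $\sigma_i$ is a sum of squares of polynomials of degree at most $d$.

Let the costs be integers with $1\le\opt\le\kappa$, and let $E^+$ be the set of edges of positive cost.

\begin{lemma}\label{lem:find}
Let $0<\gamma<1$ and $t_0\ge0$. Let $t\ge t_0+C_0\kappa\sqrt\nu\log(\nu/\gamma)$, where $C_0$ is a suitable absolute constant. Suppose that $\DFJ$ has a level-$t$ solution of value less than $\frac34(1-\frac1\nu)\,\opt$. Then there are a set $B\subseteq E^+$ with $c(B)<\frac34\opt$, and a level-$t_0$ solution whose projection $x$ has $x(E^+-B)\le\gamma$. In this solution and all its reweightings, the edges of $B$ have value $1$.
\end{lemma}

\begin{proof}
Let $T_d$ be the Chebyshev polynomial, and put $q(y)=T_d\bigl(\frac{\nu+1-2y}{\nu-1}\bigr)/T_d\bigl(\frac{\nu+1}{\nu-1}\bigr)$. The denominator is at least $\frac12e^{2d/\sqrt\nu}$. So for some $d=O(\sqrt\nu\log(\nu/\gamma))$ we have
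\[
q(0)=1,\qquad q^2\le1\text{ on }[0,\nu],\qquad q^2\le\gamma/\nu^3\text{ on }[1,\nu].
\]
Start with $B=\emptyset$ and repeat the following. Let $m$ be the linear form $x(E^+-B)$. Modulo the degree equations,
\[
m\equiv\sum_{e\in E^+-B}x_e^2,\qquad
\nu-m\equiv\sum_{e\notin E^+-B}x_e^2,\qquad
x_e(m-1)\equiv\sum_{f\in E^+-B-e}(x_ex_f)^2,
\]
where $e\in E^+-B$ in the last identity. Apply the Markov--Luk\'acs theorem to $(1-q(y)^2)/y$ on $[0,\nu]$, substitute $y=m$, and multiply by $m$. This gives
\begin{equation}\label{eq:unity}
1\equiv q(m)^2+\sum_jp_j^2,
\end{equation}
where each $p_j$ has degree at most $d+2$ and is divisible by some $x_e$ with $e\in E^+-B$.

Next apply the theorem to $\gamma/\nu^3-q(y)^2$ on $[1,\nu]$. It shows that $x_e(\gamma/\nu^3-q(m)^2)$ is congruent to a sum of squares of polynomials of degree at most $d+2$, for each $e\in E^+-B$. Summing over $e$, we get $\pE[q(m)^2m]\le\gamma/\nu^2$ for the current solution $\pE$.

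If $\pE[q(m)^2]\ge\nu^{-2}$, reweight by $q(m)^2$ and stop. The new projection has $x(E^+-B)\le\gamma$. Otherwise \eqref{eq:unity} gives $\sum_j\pE[p_j^2]>1-\nu^{-2}$ and $\sum_j\pE[p_j^2\,c\cdot x]\le\pE[c\cdot x]$. So reweighting by some $p_j^2$ raises the value by a factor of at most $(1-\nu^{-2})^{-1}$. Do so, and add the corresponding edge $e$ to $B$.

The edges of $B$ have value $1$, so $|B|\le\nu$ throughout. As $(1-\nu^{-2})^\nu\ge1-\frac1\nu$, the value stays below $\frac34\opt$ until the final reweighting. Hence $|B|\le c(B)<\frac34\opt$. So there are at most $\kappa$ reweightings, and each uses at most $d+2$ levels.
\end{proof}

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ with the following property. If the costs are integers, $\opt\le\kappa$, and $t\ge C\kappa^9\sqrt\nu\log^2\nu$, then every level-$t$ Lasserre solution for $\DFJ$ has value at least $\frac34(1-\frac1\nu)\,\opt$.
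\end{theorem}

\begin{proof}
Suppose not; then $\opt\ge1$. Let $t_0=O(\kappa^8\log\nu)$ be $\kappa$ times the bound on the number of questions in Theorem~\ref{thm:sweep} for $K=\kappa$ and $h=0$. Apply Lemma~\ref{lem:find} with $\gamma=(2\nu^2)^{-t_0-1}$. It gives a set $B$ of fewer than $\kappa$ edges and a level-$t_0$ solution.

We will reweight this solution at most $t_0$ times, each time by a variable $x_e$ whose current value is at least $1/(2\nu^2)$. Each such reweighting multiplies $x(E^+-B)$ by at most $2\nu^2$. So the current projection $x$ always satisfies
\begin{equation}\label{eq:error}
x(E^+-B)\le1/(2\nu^2).
\end{equation}

Contract each class of vertices at mutual distance zero, keeping parallel edges distinct. This preserves $\opt$ and leaves at least two vertices. The remaining edges of cost zero form an acyclic digraph. Order the new vertices topologically, and let each be a cluster. We use $\eta=\beta=h=0$.

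In the contracted digraph, $x$ is a circulation with $0\le x\le1$ and with flow at least $1$ through each vertex. So $x$ is the mean of a random zero-one circulation $Y$ that passes through every vertex. We may assume that $Y$ always contains all edges of value $1$. Call $Y$ \emph{good} if $Y\cap E^+=B$. By \eqref{eq:error}, $Y$ is good with probability at least $1-1/(2\nu^2)$. A good $Y$, decomposed into closed walks, is a lane system for $B$ whose lanes have cost zero.

Run the procedure of Theorem~\ref{thm:sweep}, and answer every question (Q2) with yes. For a question (Q1), let $Z_i$ be the set of zero-cost edges that leave $V[1,i]$. By flow conservation, every good $Y$ has exactly
\[
k_i=|B\cap\din(V[1,i])|-|B\cap\dout(V[1,i])|\le\kappa
\]
edges in $Z_i$. Suppose that fewer than $k_i$ edges of $Z_i$ have value $1$. Then every good $Y$ has a further edge in $Z_i$, so some $e\in Z_i$ has $1/(2\nu^2)\le x_e<1$. Reweight by $x_e^2$, and choose $Y$ afresh for the new projection. After at most $k_i$ repetitions, exactly $k_i$ edges of $Z_i$ have value $1$. Give these edges as the answer. This answer is correct for every good $Y$, now and after all later reweightings.

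The answers are thus always those of an actual lane system. So the procedure stops after at most $t_0$ reweightings, and its output is valid for every good $Y$ of the final projection. If the output is ``patchable'', then $\opt\le\frac43c(B)<\opt$. If it is a set $S$, then every good $Y$ isolates $S$, and so
\[
1\le x(\dout(S))\le\nu^2\Pr[Y\text{ is not good}]\le\tfrac12 .
\]
Both are contradictions.
\end{proof}

\section{Path ATSP}

In path ATSP we seek a cheapest Hamiltonian dipath from a vertex $p$ to a vertex $q$. The standard relaxation has $x\ge0$ and all indegrees and outdegrees equal to one, except that $x(\din(p))=x(\dout(q))=0$. It requires $x(\din(S))\ge1$ for nonempty $S\subseteq V-p$, and $x(\dout(S))\ge1$ for nonempty $S\subseteq V-q$. Following \cite{Watson,CGGS}, we obtain a solution for paths by deleting an integral part of a solution for tours.

\begin{theorem}\label{thm:path}
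For every $t\ge0$, there is an instance of path ATSP on $6t+7$ vertices for which level $t$ of the Lasserre system, applied to the standard relaxation, has integrality ratio at least $\frac32$.
\end{theorem}

\begin{proof}
Take $G_\ell$ with $\ell=2t+2$. Split the vertex $(1,0)$ into a vertex $q$ with its entering edges and a vertex $p$ with its leaving edges. Add the edge $(q,p)$ with cost $1$, and lower the cost of the two edges entering $q$ to $0$. Add $(q,p)$ to every $F_s$. The costs of circulations are unchanged, so Lemma~\ref{lem:parity} and the proof of Theorem~\ref{thm:main}(a) apply. Thus $\opt=4$, and the uniform distribution on the covers $F_s$ is a level-$t$ solution for $\DFJ$.

A spanning $p$--$q$ walk together with $(q,p)$ is a spanning closed walk. So the optimal path costs at least $3$.

If $x\in\DFJ$ has $x_{(q,p)}=1$, then setting this coordinate to zero gives a feasible point of the path relaxation. Indeed, $(q,p)$ enters no subset of $V-p$ and leaves no subset of $V-q$. This applies to every point of $x(Q_2)$. By the proof of Theorem~\ref{thm:main}(a), the uniform distribution on the sets $F_s-(q,p)$ is therefore a level-$t$ solution of the path relaxation. Its value is at most $2$.
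\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AT} Y.~H. Au and L.~Tun\c{c}el. Elementary polytopes with high lift-and-project ranks for strong positive semidefinite operators. arXiv:1608.07647.
\bibitem{BCWZ} H.~Buhrman, R.~Cleve, R.~de Wolf and C.~Zalka. Bounds for small-error and zero-error quantum algorithms. FOCS 1999.
\bibitem{CGK} M.~Charikar, M.~X. Goemans and H.~Karloff. On the integrality ratio for the asymmetric traveling salesman problem. \emph{Math. Oper. Res.} 31, 2006.
\bibitem{CGGS} J.~Cheriyan, Z.~Gao, K.~Georgiou and S.~Singla. On integrality ratios for asymmetric TSP in the Sherali--Adams hierarchy. \emph{Math. Program.} 159, 2016. arXiv:1405.0945.
\bibitem{Cheung} K.~K.~H. Cheung. On Lov\'asz--Schrijver lift-and-project procedures on the Dantzig--Fulkerson--Johnson relaxation of the TSP. \emph{SIAM J. Optim.} 16, 2005.
\bibitem{CCH} V.~Chv\'atal, W.~Cook and M.~Hartmann. On cutting-plane proofs in combinatorial optimization. \emph{Linear Algebra Appl.} 114/115, 1989.
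\bibitem{CD} W.~Cook and S.~Dash. On the matrix-cut rank of polyhedra. \emph{Math. Oper. Res.} 26, 2001.
\bibitem{CL} G.~Cornu\'ejols and Y.~Li. On the rank of mixed 0,1 polyhedra. \emph{Math. Program.} 91, 2002.
\bibitem{DDM} S.~S. Dey, Y.~Dubey and M.~Molinaro. Lower bounds on the size of general branch-and-bound trees. arXiv:2103.09807.
\bibitem{EF} Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence. Preprint, arXiv:2612.35578.
\bibitem{HY} M.~Hajiaghayi and C.~Yun. A common improved bound for asymmetric TSP and path TSP. arXiv:2611.18498.
\bibitem{Kurpisz} A.~Kurpisz. Sum-of-squares bounds via Boolean function analysis. ICALP 2019.
\bibitem{KLM} A.~Kurpisz, S.~Lepp\"anen and M.~Mastrolilli. Tight sum-of-squares lower bounds for binary polynomial optimization problems. arXiv:1605.03019.
\bibitem{KPW} A.~Kurpisz, A.~Potechin and E.~Wirth. SoS certification for symmetric quadratic functions and its connection to constrained Boolean hypercube optimization. ICALP 2021.
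\bibitem{Laurent} M.~Laurent. A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0--1 programming. \emph{Math. Oper. Res.} 28, 2003.
\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46, 1999.
\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4, 1994.
\bibitem{Ramanath} M.~V.~S. Ramanath. Factors in a class of regular digraphs. \emph{J. Graph Theory} 9, 1985.
\bibitem{Rankin} R.~A. Rankin. A campanological problem in group theory. \emph{Proc. Cambridge Philos. Soc.} 44, 1948.
\bibitem{Seymour} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15, 1995.
\bibitem{STV} O.~Svensson, J.~Tarnawski and L.~A. V\'egh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{J. ACM} 67, 2020.
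\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, 4th edition, 1975.
\bibitem{VB} E.~Vercesi and A.~Buchanan. The Dantzig--Fulkerson--Johnson TSP formulation is easy to solve for few subtour constraints. Optimization Online, 2024.
\bibitem{Vygen} J.~Vygen. Better approximation guarantee for asymmetric TSP. arXiv:2603.14334.
\bibitem{Watson} T.~Watson. Lift-and-project integrality gaps for the traveling salesperson problem. arXiv:1107.1265.
\end{thebibliography}

\end{document}
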